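\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Esg}{\mathcal E_{\mathrm{sg}}}
\newcommand{\Eren}{\mathcal E_{\mathrm{ren}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Minimizing $p$-harmonic maps when $p\nearrow n$]{Singularities and core energy of minimizing $p$-harmonic maps when $p\nearrow n$ in dimension $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
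We determine the behavior as $p\nearrow n$ of minimizing $p$-harmonic maps from an $n$-dimensional domain into an arbitrary compact manifold, for every $n\ge2$. The minimal energy is expanded up to $o(1)$. For $p$ close to $n$, the singularities form a minimal topological resolution and the gradient is uniformly bounded by the inverse distance to them and to the boundary. Minimizers converge in $C^1$, away from finitely many points, to a minimizer of the sum of a renormalized energy and a core energy. An example with colliding singularities shows that, already when $n=2$, the core energy cannot be replaced by the entropy term used in earlier work.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $\N\subset\R^\nu$ be a compact connected smooth manifold without boundary, and let $g\in W^{1-1/n,n}(\partial\Omega,\N)$. We consider the maps that achieve
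\[
 m_p(g)=\inf\{E_p(u;\Omega):u\in W^{1,p}_g(\Omega,\N)\},\qquad E_p(u;U)=\int_U\frac{|Du|^p}{p},
\]
where the subscript $g$ prescribes the trace. If $\pi_{n-1}(\N)$ is nontrivial, $W^{1,n}_g(\Omega,\N)$ can be empty, and the limit $p\nearrow n$ provides a substitute for the missing $n$-harmonic extension. We assume throughout that
\begin{equation}\label{H}\tag{H}
 W^{1,p}_g(\Omega,\N)\neq\varnothing\text{ for some }p\in(n-1,n),\qquad \partial\Omega\text{ is of class }C^1\text{ if }n\ge3 .
\end{equation}
The first condition only says that the problem is not void. It always holds when $\Omega$ is a ball, and when $n=2$ \cite[\S6]{HL87}. In the plane, \eqref{H} is therefore no restriction.

The limit was described by \textsc{Hardt} and \textsc{Lin} for $n=2$ and $\N=\Sp^1$ \cite{HL95}, and by \textsc{Hardt}, \textsc{Lin} and \textsc{Wang} for $\N=\Sp^{n-1}$ \cite{HLW}. \textsc{Van Schaftingen} and \textsc{Van Vaerenbergh} \cite{VV} treated general targets when $n=2$. Building on the renormalized energy of \textsc{Monteil}, \textsc{Rodiac} and \textsc{Van Schaftingen} \cite{MRV1}, they obtained the leading term of $m_p(g)$ and almost everywhere convergence to a renormalizable harmonic map. Their work was extended to other planar integrands in \cite{IV}. In higher dimension, the leading term is known in every codimension for spheres \cite{CFP}, and for targets that are highly connected with abelian fundamental group \cite{CLOO}; see \cite{BVV} for line singularities. Here we go to the next order in every dimension, with no topological assumption on $\N$, and we describe the singularities before the limit is taken.

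We write $\Sp=\Sp^{n-1}$, $u_{a,r}(\omega)=u(a+r\omega)$ for $\omega\in\Sp$, and $B_r(A)=\{\dist(\cdot,A)<r\}$. For a map $\gamma\colon\Sp\to\N$ and a free homotopy class $\alpha$ of such maps, set
\[
 e_p(\gamma)=\int_\Sp\frac{|D\gamma|^p}{p},\qquad \lambda_p(\alpha)=\min_{\gamma\in\alpha}e_p(\gamma),\qquad H(\gamma)=\int_\Sp h(|D\gamma|),
\]
where $h(b)=b^n(1-n\log b)/n^2$ and $h(0)=0$. The \emph{entropy} $H$ is the derivative of $-e_p$ with respect to $p$ at $p=n$.

A \emph{conical extension} of $g$ is a map $v\in W^{1,n}_\loc(\overline\Omega\setminus A,\N)$ with trace $g$, where $A\subset\Omega$ is finite, such that $v_{a,r}=\gamma_a\in W^{1,n}(\Sp,\N)$ for each $a\in A$ and all small $r$. The \emph{singular energy} $\Esg(g)$ is the infimum of $\sum_a e_n(\gamma_a)$ over conical extensions, and those achieving it are called \emph{optimal}. The \emph{renormalized energy} of a map $u\in W^{1,n}_\loc(\overline\Omega\setminus A,\N)$ with trace $g$ is
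\begin{equation}\label{Eren}
 \Eren(u)=\lim_{\rho\to0}\Big[E_n\big(u;\Omega\setminus B_\rho(A)\big)-\Esg(g)\log\frac1\rho\Big].
\end{equation}
When it is finite, $u$ is \emph{renormalizable}. Its \emph{charge} $[u,a]$ is its homotopy class on small spheres around $a$, and we discard from $A$ the points with trivial charge. When $n=2$, the quantities $\Esg$, $\Eren$ and the entropy of a minimizing geodesic are those of \cite{MRV1,VV}. Finally, let
\[
 \V(g)=\inf\Big\{\Eren(v)+\sum_{a\in A}H(\gamma_a): v\text{ is an optimal conical extension of }g\Big\}.
\]

\begin{theorem}\label{T1}
The quantities $\Esg(g)$ and $\V(g)$ are finite and, as $p\nearrow n$,
\[
 m_p(g)=\frac{\Esg(g)}{n-p}+\V(g)+o(1).
\]
\end{theorem}

The next result holds at each fixed $p$ close to $n$.

\begin{theorem}\label{T2}
There exist $p_0<n$ and $C>0$ such that, if $p_0<p<n$ and $u$ achieves $m_p(g)$, then $u\in C^1(\Omega\setminus\Sigma)$ for a finite set $\Sigma\subset\Omega$, and
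\begin{enumerate}[(i)]
\item $\dist(\Sigma,\partial\Omega)\ge1/C$,
\item each charge $[u,y]$, $y\in\Sigma$, is nontrivial, and $\sum_{y\in\Sigma}\lambda_n([u,y])=\Esg(g)$,
\item $|Du(x)|\le C/\dist(x,\Sigma\cup\partial\Omega)$ for every $x\in\Omega\setminus\Sigma$.
\end{enumerate}
\end{theorem}

By (ii), the number of singularities is bounded in terms of $\Esg(g)$ and $\N$. For $n=2$ the bound is $4\pi\Esg(g)/\mathrm{Sys}(\N)^2$, where $\mathrm{Sys}$ is the systole. By (iii), $Du$ is uniformly bounded in $L^{n,\infty}_\loc(\Omega)$.

To identify the limit, we regard $u_{a,r}$ as a boundary datum on the unit ball, and define for a renormalizable map $u$ the \emph{core energy} and the total energy
\[
 Q(u,a)=\lim_{r\to0}\V(u_{a,r}),\qquad \F(u)=\Eren(u)+\sum_{a\in A}Q(u,a).
\]
The limit exists by proposition \ref{P:core}. Such a cell problem is the counterpart of those that define the core energy of Ginzburg--Landau vortices \cite{BBH,MRV2}.

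\begin{theorem}\label{T3}
Let $p_j\nearrow n$ and let $u_j$ achieve $m_{p_j}(g)$, with singular set $\Sigma_j$. Along a subsequence, there is a renormalizable map $u_*$ with trace $g$ and singular set $A\subset\Omega$ such that
\begin{enumerate}[(i)]
\item $u_j\to u_*$ in $C^1_\loc(\Omega\setminus A)$, $\Sigma_j\to A$ in Hausdorff distance, and $\int_{\Omega\setminus B_\rho(A)}|Du_j-Du_*|^{p_j}\to0$ for each $\rho>0$,
\item $(n-p_j)|Du_j|^{p_j}/p_j\to\sum_{a\in A}\lambda_n([u_*,a])\,\delta_a$ weakly as measures on $\overline\Omega$,
\item $u_*$ minimizes $\F$ among renormalizable maps with trace $g$, and $\F(u_*)=\V(g)$.
\end{enumerate}
In particular, $u_*$ minimizes the $n$-energy on $\Omega\setminus B_\rho(A)$ for its own boundary values.
\end{theorem}

More generally, $\F$ is the $\Gamma$-limit of $E_p-\Esg(g)/(n-p)$ (proposition \ref{P:gamma}).

For $n=2$, the statement corresponding to (iii) in \cite{VV} has the entropy of the charge in place of $Q$. The two agree when the charge cannot be split at equal singular energy (proposition \ref{P:core}). In general they differ.

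\begin{theorem}\label{T4}
There are a closed Riemannian surface $\N$ and a closed geodesic $\gamma$ of $\N$ with the following properties. Let $\Omega$ be the unit disk, let $g=\gamma$, let $u_p$ achieve $m_p(g)$, and let $u_*(x)=\gamma(x/|x|)$.
\begin{enumerate}[(i)]
\item As $p\nearrow2$, $u_p\to u_*$, but $u_p$ has exactly two singular points for $p$ close to $2$.
\item $\lim_{p\nearrow2}\big(m_p(g)-\Esg(g)/(2-p)\big)<\Eren(u_*)+H(\gamma)$, and the sum of the renormalized energy and of the entropies of the charges has no minimizer among renormalizable maps.
\item $\liminf_{p\nearrow2}(2-p)\int_\Omega|Du_p-Du_*|^p>0$.
\end{enumerate}
\end{theorem}

Thus the second-order lower bound in \cite[Proposition 5.1]{VV}, and the identification of the limit in \cite[Proposition 6.1]{VV}, need to be amended as in theorem \ref{T3}. The same identity is asserted in \cite[Theorem 1.2]{IV} for a class of integrands containing the $p$-energy. The proof in \cite{VV} applies Fatou's lemma on circles centered at a limit singularity. The integrand need not be nonnegative there, because small circles may miss the singularities of $u_p$. The first-order and compactness results of these papers are not affected. Assertion (iii) answers negatively, for general targets, the question in \cite[\S6]{VV} of whether $\int|Du_p-Du_*|^p\to0$ near the singularities.

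\medskip

We first obtain bounds with an error $O(1)$ by the ball construction of \textsc{Jerrard} \cite{Jer} and \textsc{Sandier} \cite{San}, as in \cite{VV,CLOO}. As in \cite{HL95,HLW}, we then use the monotonicity formula. A version of it for finite sets of centers carries the bounds to all scales and gives theorem \ref{T2}. With the gradient estimate, the $p$-energy becomes an Abel mean over scales of truncated renormalized $n$-energies, and cutting at a well-chosen scale gives theorem \ref{T1}.

The $C^1$ assumption in \eqref{H} is only used in step 3 of the proof of proposition \ref{P:comp}. It could be dropped if nonconstant minimizers of $e_n$ in a homotopy class were never constant on an open set. We do not know whether this unique continuation property holds when $n\ge3$.

\section{Setting: charges and singular energy}

We write $\sigma=n-p$, with $\sigma\le1/2$ unless stated otherwise, and
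\[
 \E=\Esg(g),\qquad \F_p(u)=E_p(u;\Omega)-\E/\sigma .
\]
Constants $C$ never depend on $p$. The nearest point retraction onto $\N$ is denoted by $\Pi$.

\subsection{Maps on spheres}

\begin{lemma}\label{L:sphere}
Let $p\in[n-\frac12,n]$ and $K>0$.
\begin{enumerate}[(i)]
\item There is $\lambda_*>0$, independent of $p$, such that $\lambda_p(\alpha)\ge\lambda_*$ for each nontrivial class $\alpha$. Only finitely many classes satisfy $\lambda_n(\alpha)\le K$.
\item There is $C_K$ such that $\lambda_p(\alpha)\ge(1-C_K\sigma)\min(\lambda_n(\alpha),K)$ for every $\alpha$.
\item A minimizer of $e_n$ in a homotopy class belongs to $W^{1,q}(\Sp)$ for some $q>n$.
\end{enumerate}
\end{lemma}

Uniform gradient bounds of this kind also appear in \cite{CLOO}.

\begin{proof}
The embedding $W^{1,n-1/2}(\Sp)\subset C^0(\Sp)$ is compact, and maps of small oscillation are null-homotopic. This gives (i) and the existence of minimizers.

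Let $\gamma$ minimize $e_p$ in a nontrivial class $\alpha$, with $e_p(\gamma)\le K$. Its modulus of continuity depends only on $K$. On small balls we can therefore compare $\gamma$ with the homotopic map $\Pi(\gamma+\eta(\bar\gamma-\gamma))$, where $\eta$ is a cut-off function and $\bar\gamma$ is the mean on the ball. Hole filling, the Sobolev--Poincar\'e inequality and Gehring's lemma \cite[Chapter 6]{Giu} give $\|D\gamma\|_{L^{p+\delta}}\le C$, with $\delta,C>0$ independent of $p$. This proves (iii).

If $\sigma\le\delta/2$, then $|b^n/n-b^p/p|\le C\sigma(1+b^{p+\delta})$ for $b\ge0$. Hence $\lambda_n(\alpha)\le e_n(\gamma)\le\lambda_p(\alpha)+C\sigma$, and (ii) follows because $\lambda_n(\alpha)\ge\lambda_*$. The other cases of (ii) are trivial once $C_K\ge2/\delta$.
\end{proof}

\begin{lemma}\label{L:glue}
Let $q_j\in[n-\frac12,n]$, and let $\gamma_j,\tilde\gamma_j\colon\Sp\to\N$ have bounded energies $e_{q_j}$ and satisfy $\|\gamma_j-\tilde\gamma_j\|_\infty\to0$. For large $j$ there are $\eta_j\to0$ and maps $w_j\colon B_1\setminus B_{1-\eta_j}\to\N$, with outer trace $\gamma_j$ and inner trace $\tilde\gamma_j$, such that $E_{q_j}(w_j)\to0$.
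\end{lemma}

\begin{proof}
Take $\eta_j=\|\gamma_j-\tilde\gamma_j\|_\infty+1/j$, interpolate linearly along rays and apply $\Pi$. The energy is at most $C\eta_j$.
\end{proof}

\subsection{Singular energy}

Two homotopic maps in $W^{1,n}(\Sp,\N)$ are the traces of a $W^{1,n}$ map on an annulus. Conversely, by the density of smooth maps \cite{SU}, a $W^{1,n}$ map on an annulus has the same homotopy class on almost all concentric spheres. Charges are thus well defined, and $\Esg(\alpha)\le\lambda_n(\alpha)$ is defined for each class $\alpha$, with the unit ball as domain.

By lemma \ref{L:sphere}, the finite sums $\sum_i\lambda_n(\alpha_i)$ form a locally finite subset of $\{0\}\cup[\lambda_*,\infty)$. Hence optimal conical extensions exist when $\E<\infty$, and their profiles $\gamma_a$ minimize $e_n$ in their classes.

Suppose that $w$ is of class $W^{1,n}$ outside finitely many disjoint balls $\overline B_{r_i}(a_i)\subset\Omega$ and has trace $g$. Inserting conical extensions in these balls gives
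\begin{equation}\label{sub}
 \E\le\sum_i\Esg(w_{a_i,r_i}).
\end{equation}
In particular $\sum_a\lambda_n([u,a])\ge\E$ in \eqref{Eren}. In polar coordinates, the bracket in \eqref{Eren} therefore increases as $\rho$ decreases, and its limit can be finite only if $\sum_a\lambda_n([u,a])=\E$.

\begin{lemma}\label{L:collar}
There are a Lipschitz domain $\Omega'\Supset\Omega$ and an $\N$-valued map $G$ on a neighborhood of $\overline{\Omega'}\setminus\Omega$, of class $W^{1,n}$, smooth off $\partial\Omega$ and with trace $g$ on $\partial\Omega$, with the following property. Inequality \eqref{sub} holds for balls in $\Omega'$ and maps $w$ on $\Omega'$ that equal $G$ near $\partial\Omega'$.
\end{lemma}

\begin{proof}
The construction of $G$ is classical \cite{BD}. Extend $g$ to $U\in W^{1,n}(\R^n,\R^\nu)$, and mollify $U$ at a scale that is a small multiple of a regularized distance $d$ to $\partial\Omega$. By Poincar\'e's inequality, the value at $x$ lies within $C\|DU\|_{L^n(B_{Cd(x)}(x))}$ of $\N$. We can thus apply $\Pi$ near $\partial\Omega$.

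Let $\phi_t$ be the flow of a small smooth vector field, transversal to $\partial\Omega$ and pointing outwards, and set $\Omega'=\phi_1(\Omega)$. Given a conical extension $v$ of $G|_{\partial\Omega'}$, take $v\circ\phi_2$ on $\phi_{-1}(\Omega)$, and assign the value $G(\phi_t(y))$ to $\phi_{-t}(y)$ for $y\in\partial\Omega$ and $0<t<1$. This map has trace $g$ and the same charges as $v$. Hence $\E\le\Esg(G|_{\partial\Omega'})$, and it remains to apply \eqref{sub} in $\Omega'$.
\end{proof}

From now on, maps with trace $g$ are extended by $G$ to $\Omega'$.

\section{Upper bound}

\begin{proposition}\label{P:up}
If $v$ is an optimal conical extension of $g$, then
\[
 \lim_{p\nearrow n}\F_p(v)=\Eren(v)+\sum_aH(\gamma_a).
\]
Hence $\limsup_{p\nearrow n}(m_p(g)-\E/\sigma)\le\V(g)<\infty$ when $\E<\infty$.
\end{proposition}

\begin{proof}
For a small fixed $r$, we have $E_p(v;\Omega)=E_p(v;\Omega\setminus B_r(A))+\sum_ae_p(\gamma_a)r^\sigma/\sigma$. By lemma \ref{L:sphere}(iii), $e_p(\gamma_a)=e_n(\gamma_a)+\sigma H(\gamma_a)+o(\sigma)$. Since $\sum_a e_n(\gamma_a)=\E$, the conclusion follows.
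\end{proof}

\section{Lower bound}

\subsection{Approximation}
Fix a smooth domain $D$ with $\Omega\Subset D\Subset\Omega'$.

\begin{lemma}\label{L:dense}
If $n-1<p<n$, every $u\in W^{1,p}_g(\Omega,\N)$ is the limit in $W^{1,p}(\Omega')$ of $\N$-valued maps that are locally Lipschitz outside a finite subset of $D$ and equal $G$ outside $D$. In particular $\E<\infty$.
\end{lemma}

\begin{proof}
By \textsc{Bethuel}'s theorem \cite[Theorem 2]{Bet} (see also \cite{HaL}), $u$ is the limit in $W^{1,p}(D,\N)$ of maps $v_k$ that are smooth outside finite sets. By Fubini's theorem there is a hypersurface $T\subset D\setminus\overline\Omega$, parallel and close to $\partial D$, on which a subsequence is smooth and converges to $G$ in $W^{1,p}(T)$, hence uniformly. Between $T$ and $\partial D$, replace $v_k$ by $\Pi(G+\chi\,(v_k-G)\circ\pi_T)$. Here $\pi_T$ is the projection onto $T$, and $\chi$ goes from $1$ on $T$ to $0$ on $\partial D$. The last assertion follows from \eqref{H} and lemma \ref{L:collar}.
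\end{proof}

\subsection{Growing balls}

\begin{proposition}\label{P:balls}
For every $M$ there are $s_0,\sigma_0,C>0$ with the following property. Let $\sigma\le\sigma_0$, $0<s\le s_0$, and $u\in W^{1,p}_g(\Omega,\N)$ with $\sigma E_p(u;\Omega)\le M$. Then there are a finite family $\mathcal B$ of disjoint closed balls in $\Omega'$, of radii at most $Cs^{1-\sigma}$, and numbers $\mu(B)\ge\lambda_*$ with $\sum_{B\in\mathcal B}\mu(B)\ge\E$, such that for every subfamily $\mathcal B'\subset\mathcal B$,
\[
 \sum_{B\in\mathcal B'}E_p(u;B)\ge(1-C\sigma)\frac{s^\sigma}{\sigma}\sum_{B\in\mathcal B'}\mu(B)-1 .
\]
\end{proposition}

\begin{proof}
Take $v$ as in lemma \ref{L:dense}, with singular set $S$ and $\int_{\Omega'}\big||Dv|^p-|Du|^p\big|\le1$. Let $K=\max(\E,\lambda_*)$ and $\kappa=1-C_K\sigma$, with $\sigma_0$ so small that $\kappa\ge1/2$.

For a closed ball $B\subset\Omega'$, possibly a point, let $\mu(B)=\min(\Esg(\alpha),K)$, where $\alpha$ is the class of $v$ on slightly larger concentric spheres. Then $\mu(B)=0$ or $\mu(B)\ge\lambda_*$. By \eqref{sub}, $\mu(B)\le\sum_i\mu(B_i)$ whenever disjoint balls $B_i\subset B$ cover $S\cap B$. By lemma \ref{L:sphere}, if $B$ has radius $r$ and $\partial B$ avoids $S$, then
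\begin{equation}\label{sph}
 \int_{\partial B}\frac{|Dv|^p}{p}\ge\kappa\,\mu(B)\,r^{\sigma-1}.
\end{equation}

We construct, for increasing $s$, disjoint closed balls that cover $S$, each meeting $S$, whose radii $r_B$ satisfy
\[
 \text{(a)}\quad\lambda_*r_B\ge s\mu(B),\qquad\qquad\text{(b)}\quad E_p(v;B)\ge\kappa\lambda_*r_B\,s^{\sigma-1}/\sigma .
\]
For small $s$, take balls centered at the points of $S$ with equality in (a). Then (b) follows from \eqref{sph}, since $r_B\ge s$ when $\mu(B)\neq0$.

As $s$ increases, a ball is left unchanged while (a) is strict. This preserves (b), because $s^{\sigma-1}$ decreases. Otherwise the ball grows concentrically, keeping equality in (a), so that (b) reads $E_p(v;B)\ge\kappa\mu(B)s^\sigma/\sigma$. Between times $s_1<s_2$, its energy increases by at least
\[
 \kappa\mu(B)\Big(\frac{\mu(B)}{\lambda_*}\Big)^\sigma\frac{s_2^\sigma-s_1^\sigma}{\sigma}\ge\kappa\mu(B)\frac{s_2^\sigma-s_1^\sigma}{\sigma},
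\]
so (b) is again preserved.

When balls touch, we repeatedly replace two intersecting balls by a ball that contains them and whose radius is the sum of their radii, until the family is disjoint. Property (b) is additive, and (a) follows from the subadditivity of $\mu$, applied to the balls just before contact. Merging occurs finitely many times.

By (b), the sum of the radii is at most $Cs^{1-\sigma}\le Cs^{1/2}$. Since $S\subset D$, all balls remain in $\Omega'$ for $s\le s_0$. By lemma \ref{L:collar}, $\sum\mu(B)\ge\E$. We keep the balls with $\mu(B)>0$ and combine (a) and (b).
\end{proof}

Taking $s=s_0$ and using proposition \ref{P:up}, we obtain:

\begin{corollary}\label{C:low}
As $p\nearrow n$, $m_p(g)=\E/\sigma+O(1)$, and $\V(g)$ is finite.
\end{corollary}

\section{Convergence of bounded sequences}

\begin{proposition}\label{P:comp}
Let $p_j\nearrow n$ and $u_j\in W^{1,p_j}_g(\Omega,\N)$ with $\sup_j\F_{p_j}(u_j)<\infty$. A subsequence converges almost everywhere to a renormalizable map $u$ with trace $g$ and singular set $A\subset\Omega$. Moreover, $E_{p_j}(u_j;\Omega\setminus B_\rho(A))$ is bounded for each $\rho>0$, and
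\[
 \sigma_j|Du_j|^{p_j}/p_j\to\sum_{a\in A}\lambda_n([u,a])\,\delta_a\quad\text{weakly as measures.}
\]
\end{proposition}

We shall use the following lower semicontinuity. If $u_j\to u$ almost everywhere with bounded $p_j$-energies on a bounded open set $U$, then $E_n(u;U)\le\liminf E_{p_j}(u_j;U)$. To see this, use weak convergence in $W^{1,q}$ and H\"older's inequality, and let $q\nearrow n$.

\begin{lemma}\label{L:local}
Let $A$ be finite. Assume that $u_j\in W^{1,p_j}(B_R(A),\N)$ converges almost everywhere to $u$, with bounded energies on $B_R(A)\setminus B_r(A)$ for each $r>0$. For almost every small $\rho$ there is a subsequence along which, for each $a\in A$,
\begin{equation}\label{local}
 m_{p_j}(u_{a,\rho})\le\rho^{-\sigma_j}E_{p_j}(u_j;B_\rho(a))+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For almost every $\rho$, we have $u_{a,\rho}\in W^{1,n}(\Sp)$ and $(u_j)_{a,\rho}\to u_{a,\rho}$ almost everywhere. By Fatou's lemma we may also assume that $\sum_ae_{p_j}((u_j)_{a,\rho})$ is bounded along a subsequence. The convergence is then uniform. Rescale $u_j|_{B_\rho(a)}$ to $B_{1-\eta_j}$ and fill the remaining layer by lemma \ref{L:glue}.
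\end{proof}

\begin{proof}[Proof of proposition \ref{P:comp}]
\emph{Step 1: concentration.} Along a subsequence, the measures $\nu_j=\sigma_j|Du_j|^{p_j}/p_j\,dx$ converge on $\overline{\Omega'}$ to a measure $\nu_*$. It is supported in $\overline\Omega$ and has mass at most $\E$. Let $k_0=\lfloor\E/\lambda_*\rfloor$.

Fix $s\le s_0$ and apply proposition \ref{P:balls}. For large $j$ there are at most $k_0$ balls. Each has radius at most $Cs$ and $\nu_j$-mass at least $\lambda_*/2$. The energy outside them is at most
\[
 \E\,\frac{1-s^{\sigma_j}}{\sigma_j}+C\le\E\log\frac1s+C,
\]
with $C$ independent of $s$. Thus $\nu_*$ is carried by $k_0$ balls of radius $Cs$, for every $s$. Its support is therefore a finite set $A\subset\overline\Omega$.

For large $j$ each ball meets $B_s(A)$, and so lies in $B_{Cs}(A)$. Hence, for small $\rho$,
\begin{equation}\label{away}
 \limsup_jE_{p_j}(u_j;\Omega'\setminus B_\rho(A))\le\E\log(1/\rho)+C .
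\end{equation}
By a diagonal argument $u_j\to u$ almost everywhere, and $E_n(u;\Omega'\setminus B_\rho(A))$ satisfies the same bound.

\emph{Step 2: charges.} For almost every small $r$, lemma \ref{L:collar} gives
\[
 \sum_ae_n(u_{a,r})\ge\sum_a\lambda_n([u,a])\ge\sum_a\Esg([u,a])\ge\E .
\]
Integrating against $dr/r$ and comparing with \eqref{away}, we find that the last two inequalities are equalities and that
\begin{equation}\label{dini}
 \int_0^{r_0}\big(e_n(u_{a,r})-\lambda_n([u,a])\big)\frac{dr}{r}<\infty .
\end{equation}
Lemma \ref{L:local} and corollary \ref{C:low} for the unit ball give $\nu_*(\{a\})\ge\Esg([u,a])$. Since the total mass is at most $\E$, we obtain $\nu_*(\{a\})=\lambda_n([u,a])$. In particular each charge is nontrivial.

\emph{Step 3: $A\cap\partial\Omega=\varnothing$.} Suppose that $a\in A\cap\partial\Omega$. By \eqref{dini} and since $G\in W^{1,n}$, there are radii $r_k\to0$ with
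\[
 e_n(u_{a,r_k})\to\lambda_n([u,a]),\qquad r_k\int_{\partial B_{r_k}(a)\setminus\Omega}|Du|^n\to0 .
\]
A subsequence of $u_{a,r_k}$ converges weakly and uniformly to a minimizer $\gamma$ of $e_n$ in the nontrivial class $[u,a]$. Its derivative vanishes on an open arc if $n=2$, and on a hemisphere $\{e\cdot\omega<0\}$ if $n\ge3$.

If $n=2$, this is impossible because $\gamma$ has constant speed. If $n\ge3$, we vary $\gamma$ by the flow of $X(\omega)=e-(e\cdot\omega)\omega$, for which $\nabla X=-(e\cdot\omega)\,\mathrm{Id}$. Stationarity gives the Pohozaev-type identity
\[
 0=\Big(1-\frac{n-1}{n}\Big)\int_\Sp|D\gamma|^n\,e\cdot\omega .
\]
So $\gamma$ is constant, a contradiction. Hence $A\subset\Omega$, the map $u$ has trace $g$, and it is renormalizable by step 1.
\end{proof}

\section{Singularities of minimizers}

We use the following results of \cite[\S\S3--4]{HL87}. If $u$ is a minimizing $p$-harmonic map and $n-1<p<n$, then $u$ is of class $C^1$ outside a set that is locally finite in $\Omega$. Moreover, $t\mapsto t^{-\sigma}E_p(u;B_t(x))$ is nondecreasing as long as $B_t(x)\subset\Omega$.

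\subsection{Estimates that are uniform in $p$}

\begin{lemma}\label{L:int}
For every $M$ there are $\sigma_M,\alpha,C>0$ such that, if $\sigma\le\sigma_M$ and $u$ is minimizing on $B_r(x)$ with $r^{-\sigma}E_p(u;B_r(x))\le M$, then $\|u(x+r\,\cdot)\|_{C^{1,\alpha}(B_{1/2})}\le C$.
\end{lemma}

\begin{proof}
Assume that $B_r(x)=B_1$. For $y\in B_{3/4}$ and $t\le1/4$, let $\varphi(t)=t^{-\sigma}E_p(u;B_t(y))$, so that $\varphi\le2M$. Let
\[
 b(t)=t^{1-\sigma}\int_{\partial B_t(y)}\frac{|Du|^p}{p}=t\varphi'(t)+\sigma\varphi(t).
\]
By Morrey's inequality, the oscillation of $u$ on $\partial B_t(y)$ is at most $Cb(t)^{1/p}$. If $b(t)\le\varepsilon_0$, we interpolate linearly along rays between $u|_{\partial B_t(y)}$ and one of its values, and apply $\Pi$. Minimality then gives $\varphi(t)\le C_0b(t)$.

In all cases $b\ge2\beta\varphi$, where $2\beta=\min(\varepsilon_0/(2M),1/C_0)$. If $\sigma\le\beta$, it follows that $t\varphi'\ge\beta\varphi$, and so $\varphi(t)\le Ct^\beta$. Thus $u$ is uniformly bounded in $C^{0,\beta/n}$ on $B_{2/3}$.

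The rest is the usual perturbation argument, which we recall in order to follow the constants. Let $w$ be the $\R^\nu$-valued $p$-harmonic extension of $u|_{\partial B_t(y)}$, with $t$ small. By the convex hull property, $\dist(w,\N)\le Ct^{\beta/n}$. Comparison with $\Pi\circ w$ gives $E_p(u;B_t)\le(1+Ct^{\beta/n})E_p(w;B_t)$. By uniform convexity, for some $\beta'>0$,
\[
 \int_{B_t}|Du-Dw|^p\le Ct^{\beta'}\int_{B_t}|Du|^p .
\]
For $s\le t/2$, the estimates of \textsc{Uhlenbeck} and \textsc{Tolksdorf} \cite{Uhl,Tol} read
\[
 \sup_{B_s}|Dw|^p+(t/s)^{\theta p}\big(\operatorname{osc}_{B_s}Dw\big)^p\le Ct^{-n}\int_{B_t}|Dw|^p,
\]
where $\theta,C>0$ are uniform for $p$ in a compact subset of $(1,\infty)$ (see \cite{CM}). Iteration gives first $t^{-n}\int_{B_t}|Du|^p\le C_\varepsilon t^{-\varepsilon}$ for every $\varepsilon>0$, and then
\[
 s^{-n}\int_{B_s}|Du-(Du)_{B_s}|^p\le C_\varepsilon\big((s/t)^{\theta p}+(t/s)^nt^{\beta'}\big)t^{-\varepsilon}.
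\]
Choose $t=s^{1-\delta}$ with $\delta$ small, then $\varepsilon$ small, and apply Campanato's criterion.
\end{proof}

\begin{lemma}\label{L:bdry}
Let $u_j$ achieve $m_{p_j}(g)$, with $p_j\nearrow n$, and assume that the energies are bounded in a fixed neighborhood of $\partial\Omega$. Then $t^{-\sigma_j}E_{p_j}(u_j;\Omega\cap B_t(y))\le C$ for all large $j$, all $y\in\partial\Omega$ and all $t\le t_0$, with $C,t_0>0$ independent of $j$ and $y$.
\end{lemma}

\begin{proof}
Flatten the boundary by a bi-Lipschitz chart centered at $y$, of uniform size $t_1$. This changes energies by bounded factors. On half-balls, set
\[
 \varphi(t)=t^{-\sigma}\int_{B_t^+}\big(|Du_j|^p+|DG|^p\big),\qquad b=t\varphi'+\sigma\varphi .
\]
For almost every $t$, the map $u_j-G$ vanishes on the equator of the half-sphere of radius $t$. If $b(t)\le\varepsilon_0$, it is uniformly small on this half-sphere. Then
\[
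 x\mapsto\Pi\Big(G(x)+\frac{|x|}{t}(u_j-G)\Big(\frac{tx}{|x|}\Big)\Big)
\]
is a competitor in $B_t^+$. Since $\int_{B_t^+}|DG|^p\le Ct^\sigma$ by H\"older's inequality, we get $\varphi(t)\le C_1$.

Choose $M\ge\max(C_1,\varphi(t_1))$ independent of $j$ and $y$. Where $M<\varphi<M+1$, we have $t\varphi'\ge\varepsilon_0-\sigma(M+1)$, which is positive for large $j$. Hence $\varphi\le M$ on $(0,t_1]$.
\end{proof}

\subsection{Monotonicity with several centers}

Let $Y$ be a set of at most $m$ points and let $L\ge4$. We call a radius $t$ \emph{$L$-separating} if no distance between points of $Y$ lies in $[t/L,Lt]$. In that case $|y-y'|<t/L$ is an equivalence relation on $Y$. Its classes, the \emph{clusters}, are more than $Lt$ apart.

The other radii form a union of at most $m^2$ intervals, each with ratio of endpoints $L^2$. On each complementary interval the clusters do not change. We fix there a set $Z=Z(t)$ consisting of one point of each cluster. Set
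\[
 \Theta(Y,t)=\sigma t^{-\sigma}E_p(u;B_t(Y)).
\]

\begin{lemma}\label{L:mono}
If $u$ is minimizing, $\#Y\le m$ and $B_\rho(Y)\subset\Omega$, then $\Theta(Y,t)\le C_m^\sigma\,\Theta(Y,t')$ for $0<t\le t'\le\rho$, where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
We always have $\Theta(Y,t)\le(t'/t)^\sigma\Theta(Y,t')$. Suppose that $t'\ge2t$ and that all radii in $[t,t']$ are $4$-separating. Then $B_t(Y)\subset B_{2t}(Z)$, and the balls $B_{t'}(z)$, $z\in Z$, are disjoint. By monotonicity,
\[
 \Theta(Y,t)\le2^\sigma\Theta(Z,2t)\le2^\sigma\Theta(Z,t')\le2^\sigma\Theta(Y,t').
\]
In general, chain these two estimates over at most $2m^2+1$ intervals.
\end{proof}

\subsection{Proof of theorem \ref{T2}}

Arguing by contradiction along a sequence, we see that theorem \ref{T2} follows from the next proposition.

\begin{proposition}\label{P:struct}
Let $p_j\nearrow n$ and let $u_j$ achieve $m_{p_j}(g)$. Pass to a subsequence given by proposition \ref{P:comp}, with limit $u_*$ and singular set $A$. Then $u_j\to u_*$ in $C^1_\loc(\Omega\setminus A)$. For large $j$, the singular set $\Sigma_j$ of $u_j$ is finite and satisfies (ii) of theorem \ref{T2}, and $\Sigma_j\to A$ in Hausdorff distance. Finally, if $x\in\Omega\setminus\Sigma_j$ and $2r=\dist(x,\Sigma_j\cup\partial\Omega)$, then
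\begin{equation}\label{scale}
 \|u_j(x+r\,\cdot)\|_{C^{1,\alpha}(B_{1/2})}\le C,
\end{equation}
with $\alpha$ and $C$ independent of $j$ and $x$.
\end{proposition}

\begin{proof}
By proposition \ref{P:comp} and lemmas \ref{L:int} and \ref{L:bdry}, $u_j\to u_*$ in $C^1_\loc(\Omega\setminus A)$. For the same reason, $u_j$ has eventually no singular point in $\Omega$ outside any given neighborhood of $A$. Its singular set is thus finite. For the moment, let $\Sigma_j$ denote only the singular points with nontrivial charge. Since each $[u_*,a]$ is nontrivial, $\Sigma_j\to A$.

Fix $\rho$ such that the balls $\overline B_{4\rho}(a)$ are disjoint and contained in $\Omega$. Let $\chi$ be a cut-off function supported in $B_{3\rho}(A)$ and equal to $1$ on $B_{2\rho}(A)$, and set
\begin{equation}\label{tilde}
 \tilde u_j=\Pi\big(\chi u_j+(1-\chi)u_*\big).
\end{equation}
This map has trace $g$ and is locally $W^{1,n}$ in $\overline\Omega$ away from the singular points of $u_j$. By \eqref{sub},
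\begin{equation}\label{ge}
 \sum_{y\in\Sigma_j}\lambda_n([u_j,y])\ge\E .
\end{equation}

Let $Y\subset B_\rho(A)$ have at most $k_0+1$ points, where $k_0=\lfloor\E/\lambda_*\rfloor$. Lemma \ref{L:mono} and corollary \ref{C:low} give
\begin{equation}\label{thup}
 \Theta(Y,t)\le C^{\sigma_j}\rho^{-\sigma_j}\sigma_jm_{p_j}(g)\le\E+C\sigma_j\qquad\text{for }0<t\le\rho .
\end{equation}
If $Y\subset\Sigma_j$ and $t$ is small, integration in polar coordinates gives
\begin{equation}\label{thlow}
 \Theta(Y,t)\ge\sum_{y\in Y}\lambda_{p_j}([u_j,y]).
\end{equation}
Since $(k_0+1)\lambda_*>\E$, it follows that $\#\Sigma_j\le k_0$ for large $j$. We may then take $Y=\Sigma_j$. By lemma \ref{L:sphere}(ii) with $K=\E+1$, we obtain $\sum_{y\in\Sigma_j}\lambda_n([u_j,y])\le\E+C\sigma_j$. The possible values of this sum are locally finite, so \eqref{ge} is an equality for large $j$.

By \eqref{thlow} and lemmas \ref{L:sphere} and \ref{L:mono}, we now have $\Theta(\Sigma_j,t)\ge\E-C\sigma_j$ for \emph{all} $t\le\rho$. Let $x\in B_\rho(A)\setminus\Sigma_j$, so that $2r=\dist(x,\Sigma_j)$ and $r\le\rho$ for large $j$. The sets $B_r(x)$ and $B_r(\Sigma_j)$ are disjoint. Hence, by \eqref{thup},
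\[
 \sigma_jr^{-\sigma_j}E_{p_j}(u_j;B_r(x))=\Theta(\Sigma_j\cup\{x\},r)-\Theta(\Sigma_j,r)\le C\sigma_j .
\]
Lemma \ref{L:int} gives \eqref{scale}. In particular $x$ is a regular point, so $\Sigma_j$ is the whole singular set.

If $x\notin B_\rho(A)$, then $B_r(x)$ avoids $B_{\rho/3}(A)$ for large $j$. In this case \eqref{scale} follows from \eqref{away} and lemmas \ref{L:int} and \ref{L:bdry}.
\end{proof}

\section{Convergence of minimizers}

\subsection{Proof of theorem \ref{T1}}

In view of proposition \ref{P:up} and corollary \ref{C:low}, it suffices to prove that $\liminf\F_{p_j}(u_j)\ge\V(g)$ in the setting of proposition \ref{P:struct}. We keep $\rho$ and $\tilde u_j$ from its proof, and write $p=p_j$, $\sigma=\sigma_j$ and $d=\dist(\cdot,\Sigma_j)$. If $A=\varnothing$, then $u_*$ is itself an optimal conical extension, and lower semicontinuity concludes. We thus assume $A\ne\varnothing$.

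\emph{Step 1: the energy as a mean over scales.} On $\{0<d<\rho\}$, the function $d|Du_j|$ is uniformly bounded by \eqref{scale}. Taylor's formula in the exponent gives
\[
 \frac{|Du_j|^p}{p}=d^\sigma\frac{|Du_j|^n}{n}+\sigma d^{\sigma-n}h(d|Du_j|)+O(\sigma^2)\,d^{\sigma-n}.
\]
The integral of the last term is $O(\sigma)$. Let $P_j$ be the probability measure $\sigma\rho^{-\sigma}t^{\sigma-1}dt$ on $(0,\rho)$, and set
\[
 \Psi_j(t)=E_n(u_j;\{t<d<\rho\})-\E\log\frac\rho t+t^{1-n}\int_{\{d=t\}}h(t|Du_j|)\,d\mathcal H^{n-1}.
\]
We write $d^\sigma=\int_0^d\sigma t^{\sigma-1}dt$ in the first term and use the coarea formula in the second. Since $\int\log(\rho/t)\,dP_j=1/\sigma$, we obtain
\begin{equation}\label{abel}
 \rho^{-\sigma}E_p(u_j;\{d<\rho\})=\frac{\E}{\sigma}+I_j+O(\sigma),\qquad I_j=\int\Psi_j\,dP_j .
\end{equation}
By corollary \ref{C:low}, $I_j\le C$.

\emph{Step 2: choice of a scale.} If $t<\rho$ is $4$-separating for $\Sigma_j$, set
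\[
 X_j(t)=\sum_{z\in Z(t)}t\int_{\partial B_t(z)}\frac{|Du_j|^n}{n}-\E ,
\]
and set $X_j(t)=0$ otherwise. By \eqref{sub} applied to $\tilde u_j$, and by \eqref{scale}, we have $0\le X_j\le C$.

The spheres $\partial B_r(z)$, with $r$ separating and $z\in Z(r)$, are pairwise disjoint, and $3r/4\le d\le r$ on them. The nonseparating radii have bounded measure for $dr/r$, and the last term of $\Psi_j$ is bounded. Therefore
\[
 \Psi_j(t)\ge\int_t^\rho X_j(r)\frac{dr}{r}-C\ge-C .
\]
So $I_j$ is bounded. Integrating this inequality against $P_j$ and using Fubini's theorem, we find $\sigma^{-1}\int X_j\,dP_j\le C$.

Let $T_j$ be the set of radii $t<\rho$ that are $(1/\sigma)$-separating and satisfy $X_j(t)\le\sqrt\sigma$. Its complement has $P_j$-measure at most $C\sigma\log(1/\sigma)+C\sqrt\sigma$, which tends to $0$. Since $\Psi_j\ge-C$, there is $t_j\in T_j$ with
\begin{equation}\label{tj}
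 \Psi_j(t_j)\le I_j+o(1).
\end{equation}

\emph{Step 3: a conical competitor.} Along a subsequence, $Z(t_j)=\{z_j^1,\dots,z_j^\ell\}$ with $\ell$ fixed. By \eqref{scale}, we may assume that $u_j(z^i_j+t_j\,\cdot)$ converges in $C^1$ to a map $w^i$ on $\{1/2\le|x|\le3/2\}$. Let $\gamma^i=w^i|_\Sp$. Since $X_j(t_j)\to0$, \eqref{sub} gives
\[
 \E\le\sum_ie_n(\gamma^i)\le\sum_i\int_\Sp\frac{|Dw^i|^n}{n}=\E .
\]
Hence $\sum_ie_n(\gamma^i)=\E$, and $|Dw^i|=|D\gamma^i|$ on $\Sp$.

The clusters have diameter at most $\sigma t_j$. After rescaling, the part of $\{d=t_j\}$ around $z^i_j$ is thus a radial graph that converges to $\Sp$ in the Lipschitz norm. Consequently the last term of $\Psi_j(t_j)$ tends to $\sum_iH(\gamma^i)$, and the $n$-energy of $u_j$ on $B_{t_j}(\Sigma_j)\setminus B_{t_j}(Z(t_j))$ tends to $0$.

In each ball $B_{t_j}(z^i_j)$, replace $\tilde u_j$ by the layer of lemma \ref{L:glue} with exponent $n$, followed by the homogeneous extension of $\gamma^i$. This produces an optimal conical extension of $g$, so that
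\[
 \V(g)\le E_n(\tilde u_j;\{d>\rho\})-\E\log\frac1\rho+\Psi_j(t_j)+o(1).
\]
By \eqref{tilde}, the first term tends to $E_n(u_*;\Omega\setminus B_\rho(A))$, which is at most $\liminf E_p(u_j;\{d>\rho\})$. By \eqref{abel} and \eqref{tj},
\[
 -\E\log\frac1\rho+\Psi_j(t_j)\le E_p(u_j;\{d<\rho\})-\frac\E\sigma+o(1).
\]
Adding these estimates gives $\V(g)\le\F_{p_j}(u_j)+o(1)$. \qed

\subsection{The core energy}

Let $u$ be renormalizable, let $a\in A$, and write $\lambda_a=\lambda_n([u,a])$. By \eqref{sub} and since $\sum_a\lambda_a=\E$, we have $\Esg(u_{a,r})=\lambda_a$ for all small $r$. A \emph{tangent map} at $a$ is a uniform limit of maps $u_{a,r_k}$ with $r_k\to0$ and $e_n(u_{a,r_k})\to\lambda_a$. Tangent maps exist because $\Eren(u)<\infty$ implies \eqref{dini}, and they minimize $e_n$ in $[u,a]$. For small $\rho$, set
\[
 \F^\rho(u)=E_n(u;\Omega\setminus B_\rho(A))-\E\log\frac1\rho+\sum_a\V(u_{a,\rho}).
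\]

\begin{proposition}\label{P:core}
\leavevmode
\begin{enumerate}[(i)]
\item The limit $Q(u,a)$ exists, and $Q(u,a)=\V(\gamma)\le H(\gamma)$ for every tangent map $\gamma$ at $a$.
\item $\V(g)\le\F^\rho(u)$, and $\F^\rho(u)\to\F(u)$ as $\rho\to0$.
\item If $n=2$ and every optimal conical extension of the tangent map $\gamma$ has a single singular point, then $Q(u,a)=H(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Insert in each ball $B_\rho(a)$ a rescaled optimal conical extension $v^a$ of $u_{a,\rho}$. This gives an optimal conical extension $v$ of $g$, with
\begin{equation}\label{insert}
 \Eren(v)=E_n(u;\Omega\setminus B_\rho(A))-\E\log\frac1\rho+\sum_a\Eren(v^a).
\end{equation}
Hence $\V(g)\le\F^\rho(u)$. The same argument inside $B_\rho(a)$ gives, for $r<\rho$,
\[
 \V(u_{a,\rho})\le\V(u_{a,r})+\Big[E_n(u;B_\rho(a)\setminus B_r(a))-\lambda_a\log\frac\rho r\Big].
\]
The bracket tends to $0$ as $\rho\to0$, uniformly in $r$, because $\Eren(u)<\infty$. So $\V(u_{a,r})$ has a limit.

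Adding a layer from lemma \ref{L:glue} to conical extensions, in both directions, shows that $\V(u_{a,r_k})\to\V(\gamma)$. The competitor $\gamma(x/|x|)$ shows that $\V(\gamma)\le H(\gamma)$. This proves (i) and (ii).

For (iii), let $v$ be an optimal conical extension of $\gamma$, with singular point $b$. Its profile is a minimizing geodesic homotopic to $\gamma$, and so has entropy $H(\gamma)$. Extend $v$ by $\gamma(x/|x|)$ outside the unit disk. For small $r$ and large $R$,
\[
 \lambda_a\log(R/r)\le E_2(v;B_R(b)\setminus B_r(b))\le E_2(v;B_1\setminus B_r(b))+\lambda_a\log(R+1).
\]
Letting $R\to\infty$ gives $\Eren(v)\ge0$, and hence $\V(\gamma)\ge H(\gamma)$.
\end{proof}

\subsection{$\Gamma$-convergence and proof of theorem \ref{T3}}

\begin{proposition}\label{P:gamma}
Let $p_j\nearrow n$. If $u_j\in W^{1,p_j}_g(\Omega,\N)$ converges almost everywhere to $u$ and $\liminf\F_{p_j}(u_j)<\infty$, then $u$ is renormalizable and $\F(u)\le\liminf\F_{p_j}(u_j)$. Conversely, every renormalizable $u$ with trace $g$ is the limit almost everywhere of such a sequence with $\F_{p_j}(u_j)\to\F(u)$.
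\end{proposition}

\begin{proof}
We may assume that $\F_{p_j}(u_j)$ converges and that proposition \ref{P:comp} applies. For almost every small $\rho$, lemma \ref{L:local} and theorem \ref{T1} for the unit ball give, along a subsequence,
\begin{equation}\label{inner}
 E_{p_j}(u_j;B_\rho(a))\ge\frac{\lambda_a}{\sigma_j}-\lambda_a\log\frac1\rho+\V(u_{a,\rho})+o(1).
\end{equation}
Together with lower semicontinuity outside $B_\rho(A)$, this yields $\lim\F_{p_j}(u_j)\ge\F^\rho(u)$. We then let $\rho\to0$.

Conversely, by \eqref{insert} and proposition \ref{P:up}, there is a conical extension $v_\rho$, equal to $u$ outside $B_\rho(A)$, with $\lim_{p\nearrow n}\F_p(v_\rho)\le\F^\rho(u)+\rho$. Take $u_j=v_{\rho_j}$ with $\rho_j\to0$ slowly enough.
\end{proof}

\begin{proof}[Proof of theorem \ref{T3}]
Propositions \ref{P:comp} and \ref{P:struct} give (ii) and the first two assertions of (i). By proposition \ref{P:gamma}, theorem \ref{T1} and proposition \ref{P:core}(ii),
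\[
 \F(u_*)\le\lim\F_{p_j}(u_j)=\V(g)\le\F(u)
\]
for every renormalizable $u$ with trace $g$. This is (iii). Changing $u_*$ outside $B_\rho(A)$ does not affect the core energies, so the final assertion follows.

Because of the $C^1$ convergence, \eqref{inner} holds for every small $\rho$ along the whole sequence. Combined with $\lim\F_{p_j}(u_j)=\V(g)\le\F^\rho(u_*)$ and lower semicontinuity, it gives
\[
 E_{p_j}(u_j;\Omega\setminus B_\rho(A))\to E_n(u_*;\Omega\setminus B_\rho(A)).
\]
Since $Du_j\to Du_*$ almost everywhere and $|Du_j-Du_*|^{p_j}\le2^n(|Du_j|^{p_j}+|Du_*|^n+1)$, the generalized dominated convergence theorem completes the proof of (i).
\end{proof}

\section{Colliding singularities}

In this section $n=2$ and we prove theorem \ref{T4}. A closed curve of constant speed $c$ has
\[
 e_2=\pi c^2,\qquad H=\frac{\pi c^2}{2}(1-2\log c).
\]
We shall split a geodesic of speed $\sqrt2$ into two geodesics of speed $1$. This keeps the singular energy equal to $2\pi$ and raises the entropy by $\pi\log2$. We need a target in which the renormalized energy drops by more than that. It is built from a Jenkins--Strebel differential \cite{Str}.

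\subsection{A flat surface}

Let $\Gamma$ be the metric graph with two vertices joined by three edges, of lengths $\sqrt2\pi$, $(2-\sqrt2)\pi$ and $\sqrt2\pi$. Its three simple cycles have lengths $2\pi$, $2\pi$ and $2\sqrt2\pi$. Attach to each of them a flat half-infinite cylinder, with arclength coordinate $\theta$ and height $t\ge0$.

The result is a flat surface with two cone points of angle $3\pi$. It is conformally a sphere with three punctures. We identify it with $\mathbb C\setminus\{\pm1\}$, with the wide cylinder at infinity.

The expressions $(dt+i\,d\theta)^2$ define a holomorphic quadratic differential $\phi(z)\,dz^2$, and the flat metric is $|\phi||dz|^2$. The circumferences of the cylinders impose $\phi\sim(z\mp1)^{-2}$ at $\pm1$ and $\phi\sim2z^{-2}$ at infinity. Therefore
\[
 \phi(z)=\frac{2(z^2+1)}{(z^2-1)^2},
\]
and the cone points are $\pm i$. For some constants $c_\pm$ and $c_\infty$, we have $t=-\log|z\mp1|+c_\pm+o(1)$ near $\pm1$, and $t=\sqrt2\log|z|+c_\infty+o(1)$ near infinity.

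\begin{lemma}\label{L:area}
Let $\ell=\log(1+\sqrt2)$. As $\varepsilon\to0$ and $R\to\infty$, the flat area of $B_R\setminus B_\varepsilon(\{\pm1\})$ is
\[
 4\pi\log(R/\varepsilon)+4\pi\big(3\log2-2\sqrt2\,\ell\big)+o(1).
\]
\end{lemma}

\begin{proof}
Since $\phi>0$ on $\R\setminus\{\pm1\}$, each of the three intervals of this set is a line on which $\theta$ is constant. It descends one cylinder, crosses $\Gamma$ once and ascends another cylinder. Thus $t(x)+t(x')=\int_x^{x'}\sqrt\phi$ for $x<x'$ near its two ends.

A primitive of $\sqrt{2(x^2+1)}/(x^2-1)$ is the odd function
\[
 F(x)=\sqrt2\operatorname{arsinh}x+\log\Big|\frac{\sqrt2x-\sqrt{x^2+1}}{\sqrt2x+\sqrt{x^2+1}}\Big|.
\]
Near $1$, we have $F(x)=\log|x-1|+\sqrt2\ell-2\log2+o(1)$. Near $+\infty$, we have $F(x)=\sqrt2\log(2x)-2\ell+o(1)$. The three intervals then give
\[
 c_\pm=2\log2-\sqrt2\ell,\qquad c_\infty=\sqrt2\log2-2\ell .
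\]
Up to $o(1)$, the area equals
\[
 2\pi\big(2\log(1/\varepsilon)+c_++c_-\big)+2\sqrt2\pi\big(\sqrt2\log R+c_\infty\big),
\]
which is the announced value.
\end{proof}

\subsection{The target}

For $\tau>0$, let $P=\{t\le\tau\}$. Give $P$ the smooth conformal metric $(|\phi|^2+\psi)^{1/2}|dz|^2$, where $\psi\ge0$ is smooth, supported in $\{t<\tau/2\}$ and positive at $\pm i$. Taking $\tau$ and $\psi$ small, we can make its area $|P|$ as small as we wish.

Let $\N$ be the double of $P$ along its boundary, near which the metric is a flat product. It is a smooth closed surface of genus two. The three boundary circles of $P$ are closed geodesics $\gamma_+$, $\gamma_-$ and $\gamma$, of speeds $1$, $1$ and $\sqrt2$.

Folding $\N$ onto $P$ and then forgetting $t$ defines a map $\N\to\Gamma$ that does not increase lengths. It sends these three geodesics to the simple cycles of $\Gamma$. Those cycles minimize length in their free homotopy classes, and every noncontractible loop in $\Gamma$ has length at least $2\pi$.

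Consider a conical extension of $\gamma$ and project it to $\Gamma$. Either at least two profiles are noncontractible in $\Gamma$, or exactly one is, and that one is homotopic to the long cycle. In both cases these profiles have total energy at least $2\pi=e_2(\gamma)$. Hence $\Esg(\gamma)=2\pi$, and an optimal conical extension has one or two singular points.

\begin{lemma}\label{L:gain}
If $|P|$ is small enough, then $\V(\gamma)<H(\gamma)$.
\end{lemma}

\begin{proof}
Define $f\colon\mathbb C\setminus\{\pm1\}\to P\subset\N$ by $f(\theta,t)=(\theta,\min(t,\tau))$. On $P$ it is conformal, so its energy there is $|P|$. On $\{t>\tau\}$, by conformal invariance, its energy is half the flat area.

For suitable parametrizations of the geodesics, $f_{\pm1,\varepsilon}\to\gamma_\pm$ as $\varepsilon\to0$ and $f_{0,R}\to\gamma$ as $R\to\infty$, both in $C^1(\Sp)$. Restrict $f$ to $B_R\setminus B_\varepsilon(\{\pm1\})$, adjust its three traces by lemma \ref{L:glue}, fill the two holes by cones, and rescale to the unit disk. This gives optimal conical extensions of $\gamma$ with profiles $\gamma_\pm$. By lemma \ref{L:area},
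\[
 \V(\gamma)\le2\pi\big(3\log2-2\sqrt2\,\ell\big)+|P|+H(\gamma_+)+H(\gamma_-).
\]
Since $H(\gamma_+)+H(\gamma_-)=H(\gamma)+\pi\log2$, we obtain
\[
 \V(\gamma)-H(\gamma)\le\pi\big(7\log2-4\sqrt2\log(1+\sqrt2)\big)+|P|.
\]
Finally, $7\log2<4.86$ and $4\sqrt2\log(1+\sqrt2)>4.98$.
\end{proof}

\subsection{Proof of theorem \ref{T4}}

We fix $\N$ as in lemma \ref{L:gain}. We claim that $u_*(x)=\gamma(x/|x|)$ is the only minimizer of $\F$.

Let $u$ be a minimizer. Define $\hat u(x)=u(2x)$ for $|x|<1/2$, and $\hat u=u_*$ for $1/2\le|x|<1$. Since $e_2(\gamma)=\E$, we have $\F(\hat u)=\F(u)$. So $\hat u$ is locally energy minimizing, and hence a smooth harmonic map, away from finitely many points. It agrees with the harmonic map $u_*$ on an annulus. Harmonic maps on a connected domain that agree on an open set are identical \cite[Theorem 1]{Sam}. Hence $\hat u=u_*$, and so $u=u_*$.

By theorem \ref{T3}, the whole family $u_p$ converges to $u_*$, and its singular points tend to $0$.

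The inequality in (ii) follows from theorem \ref{T1}, lemma \ref{L:gain} and $\Eren(u_*)=0$. By proposition \ref{P:core}(i), the functional $\Eren+\sum H$ is at least $\F$. By the definition of $\V$, its infimum is therefore $\V(\gamma)$. A minimizer would minimize $\F$, and so would equal $u_*$, where the value is $H(\gamma)>\V(\gamma)$. This proves (ii).

By theorem \ref{T2}, $u_p$ has one or two singular points for $p$ close to $2$. Note that $\lambda_p([\gamma])=e_p(\gamma)=\E+\sigma H(\gamma)+o(\sigma)$. Suppose that, along a sequence, there is a single singular point $b\to0$. Then
\[
 m_p(\gamma)\ge e_p(\gamma)\frac{(1-|b|)^\sigma}{\sigma}=\frac\E\sigma+H(\gamma)+o(1),
\]
which contradicts (ii). This proves (i).

Let $x_1,x_2$ be the two singular points, with $|x_1|\ge|x_2|$, and let $\delta=|x_1-x_2|$. We integrate on circles in $B_{1-|x_1|}(x_1)\setminus B_{2\delta}(x_1)$ and in the two disks $B_{\delta/2}(x_i)$. By theorem \ref{T2}(ii) and lemma \ref{L:sphere}(ii),
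\[
 m_p(\gamma)\ge e_p(\gamma)\frac{(1-|x_1|)^\sigma-(2\delta)^\sigma}{\sigma}+(\E-C\sigma)\frac{(\delta/2)^\sigma}{\sigma}\ge\frac\E\sigma+H(\gamma)-C\delta^\sigma+o(1).
\]
By (ii), it follows that $\liminf\delta^\sigma>0$.

Since $|x_1|\ge\delta/2$, we have $|Du_*|\le C/\delta$ on $B_{\delta/4}(x_1)$. Therefore
\[
 E_p(u_*;B_{\delta/4}(x_1))\le C,\qquad E_p(u_p;B_{\delta/4}(x_1))\ge\lambda_*\frac{(\delta/4)^\sigma}{\sigma}.
\]
The triangle inequality in $L^p$ gives (iii). \qed

\end{document}
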